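\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{{\cal G}}
\newcommand{\cC}{{\cal C}}
\newcommand{\bE}{{\bf E}}

\begin{document}

\title{Sliding Beats Evaporation: the Exact Barrier for Droplet Motion
in the Conservative 2D Ising Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Kawasaki dynamics of $N$ Ising particles in a square of side $L$
with free boundary conditions. At low temperature the particles form a droplet
in a corner. It can reach another corner by evaporating or by sliding along a
wall, and simulations by Favrin, Marinari and Martinelli suggested that
evaporation is preferred. For all $N\ge25$ and
$L\ge\lceil\sqrt{8(N-2)}\,\rceil+6$ we prove that the energy barrier is exactly
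$\Gamma=2(\lceil\sqrt{8(N-1)}\,\rceil+4-\lceil2\sqrt N\,\rceil)$ and that it is
attained by sliding. Evaporation costs exactly one more broken bond, except on
an explicit set of values of $N$ of density zero, where the two mechanisms tie.
Outside this set the droplet slides with probability $1-O(e^{-2\beta})$ as
$\beta\to\infty$, and the mean transition time is asymptotic to
$Ke^{\beta\Gamma}$ with $K$ of order $L$. In the simulated case $N=25$, $L=20$
the barrier is $16$, while evaporation requires $18$.
\end{abstract}

\section{Introduction}

How long a lattice spin system takes to reach equilibrium, and by which route,
depends strongly on whether its dynamics conserves the magnetization. Consider
the two dimensional Ising model in a square of side $L$ with free boundary
conditions, below the critical temperature. Under the Glauber dynamics the
relaxation time is exponential in $L$, with a rate given by the surface tension
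\cite{M,CGMS}. Under the conservative Kawasaki dynamics, at densities in the
coexistence region, it is again exponential in $L$ \cite{CCM}. The bottleneck is
different, however. At low density the liquid forms a droplet in a corner, and
this droplet has to visit the other corners.

Favrin, Marinari and Martinelli \cite{FMM} asked how it gets there, and described
two candidates. In {\it sliding} the droplet leaves its corner and travels along
a wall. In {\it evaporation} it emits particles, which build a second droplet in
another corner. For $N$ particles at very low temperature both cost
$4(\sqrt2-1)\sqrt N$ to leading order, so surface energy alone cannot separate
them. The simulations of \cite{FMM} favored evaporation. For $N=25$ and $L=20$
they gave an Arrhenius law with a fitted barrier $17.8$, close to the value $18$
read off from a typical evaporating configuration.

Much has been proved about the Kawasaki dynamics in the limit of large inverse
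temperature $\beta$. Nucleation was analyzed in \cite{HOS,BHN,BGHNOS}. On a
torus, Beltr\'an and Landim \cite{BL} and Gois and Landim \cite{GL} described the
motion of a square droplet, and Kim \cite{K} that of a strip. In these three
works the barrier between ground states does not grow with $N$, and the
configuration stays close to a ground state while it moves. With free boundary
conditions the barrier is of order $\sqrt N$ and macroscopically different routes
compete. To our knowledge neither the exact barrier nor the winning route has
been determined.

In this paper we determine both. The least energy needed to change corner, and
the least energy needed to do so without sliding, are respectively
\begin{equation}\label{gammas}
\begin{aligned}
\Gamma&=2\Bigl(\bigl\lceil\sqrt{8(N-1)}\,\bigr\rceil+4
        -\bigl\lceil2\sqrt N\,\bigr\rceil\Bigr),\\
\Gamma_{\rm ev}&=2\Bigl(\bigl\lceil\sqrt{8(N-2)}\,\bigr\rceil+5
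        -\bigl\lceil2\sqrt N\,\bigr\rceil\Bigr).
\end{aligned}
\end{equation}
Thus $\Gamma_{\rm ev}=\Gamma+2$ unless $N=\lfloor j^2/8\rfloor+2$ for some
integer $j$, in which case the two agree. Apart from these values of $N$, the
preference observed in \cite{FMM} is reversed when the temperature is low enough.
The precise statements are Theorems \ref{T1} and \ref{T2} in Section
\ref{results}. They concern the limit $\beta\to\infty$ with $N$ and $L$ fixed.

Several of our tools are standard. Counting broken bonds by rows and columns is
the usual approach to lattice isoperimetry (see \cite{BoL,BL}). The motion of a
segment of particles around the corner of a droplet appears in \cite{HOS,BHN,BL}.
The passage from barriers to transition times uses the potential theory of
reversible chains \cite{BH,BL0,LP}. The new part is the lower bound, which has to
be exact to one bond. It rests on two sets of quantities that the dynamics
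conserves as long as the energy stays just below the barrier.

\section{Model and Notation}

\subsection{Configurations and Equilibrium Measure}

Let $V=\{1,\dots,L\}^2$, with nearest neighbor bonds. The first and last rows and
columns are the four {\it walls}. The degree $\deg x$ of a site is $2$ at a
corner, $3$ elsewhere on a wall, and $4$ otherwise. A {\it configuration} is a
set $\eta\subset V$ of $N$ occupied sites. We write $A+u$ and $A-u$ for the set
$A$ with the site $u$ added or removed. A {\it cluster} is a connected component,
and a particle is {\it isolated} if it is a cluster by itself. A {\it line} is a
row or a column.

A bond of $V$ is {\it broken} for $A\subset V$ if exactly one of its ends is in
$A$. The {\it perimeter} $P(A)$ is the number of broken bonds; it is additive
over clusters. Up to a constant, the Ising Hamiltonian with spins $\pm1$ and free
boundary conditions is $H=2P$. The canonical Gibbs measure is therefore
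proportional to $e^{-2\beta P(\eta)}$.

We denote by $c(A)$ and $r(A)$ the numbers of columns and rows that meet $A$. A
{\it diagram} is a Young diagram placed at a corner: each of its rows and columns
is an interval starting from one of the two walls through that corner.

\subsection{Minimal Perimeters}

The optimal perimeters of $n$ particles in a corner and on a wall are
\[
p(n)=\min_{cr\ge n}(c+r)=\lceil2\sqrt n\,\rceil,\qquad
q(n)=\min_{cr\ge n}(c+2r)=\lceil\sqrt{8n}\,\rceil .
\]
Indeed, the largest product $cr$ of nonnegative integers is
$\lfloor j^2/4\rfloor$ when $c+r=j$. It is $\lfloor j^2/8\rfloor$ when $c+2r=j$,
attained at $r=\lfloor(j+2)/4\rfloor$. We set
\[
W=q(N-1),\qquad S=q(N-2)+1,
\]
and assume throughout that
\begin{equation}\label{hyp}
N\ge25,\qquad L\ge S+5 .
\end{equation}

\begin{lemma}\label{arith}
\begin{itemize}
\item[(a)] The functions $p$ and $q$ are nondecreasing and subadditive, and
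$n-p(n)$ is nondecreasing for $n\ge1$. For $n\ge10$ we have $p(n-2)\ge p(n)-1$,
$q(n-2)\ge q(n)-1$ and $n-p(n)\ge3$.
\item[(b)] If $k\ge10$ is a sum of two or more positive integers $d_i$, then
$\sum p(d_i)\ge p(k)+1$. Equality is possible only for $k=1+(k-1)$.
\item[(c)] We have $p(n)+p(N-1-n)\le S$ for $0\le n\le N-1$. There are
$k_1,k_2\ge10$ with $k_1+k_2=N-1$, $p(k_1)=\lceil S/2\rceil$ and
$p(k_2)=\lfloor S/2\rfloor$.
\item[(d)] We have $W\ge p(N)+3$ and $W+1<\frac12(N-1)+4$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $2\sqrt{n+1}-2\sqrt n<1$ for $n\ge1$, $\sqrt{8n}-\sqrt{8n-16}<1$ for
$n\ge10$, and $p(10)=7$.

(b) By (a), $p(1)+p(k-1)\ge p(k)+1$. In any other decomposition the terms can be
collected in two groups, each with sum at least $2$. By concavity,
$\sum p(d_i)\ge2\sqrt2+2\sqrt{k-2}\ge2\sqrt k+2$.

(c) The cases $n=0$ and $n=N-1$ are clear. Otherwise write $p(n)=i+1$ and
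$p(N-1-n)=j+1$. Then
\[
N-3\ge\lfloor i^2/4\rfloor+\lfloor j^2/4\rfloor\ge\lfloor(i+j)^2/8\rfloor ,
\]
because the middle term is an integer not smaller than $(i+j)^2/8-1/2$. Hence
$q(N-2)>i+j$, which is the required bound. Now take $i=\lceil S/2\rceil-1$ and
$j=\lfloor S/2\rfloor-1$. Since $|i-j|\le1$ and $q(N-2)>S-2$, we have
$\lfloor i^2/4\rfloor+\lfloor j^2/4\rfloor=\lfloor(S-2)^2/8\rfloor\le N-3$. So
$k_1=\lfloor i^2/4\rfloor+1$ and $k_2=N-1-k_1$ satisfy $p(k_1)\ge i+1$ and
$p(k_2)\ge j+1$. The bound just proved forces equality. Both numbers are at least
$10$ because $S\ge15$.

(d) For $N\ge25$ we have $2\sqrt N+3<\sqrt{8(N-1)}\le\frac12(N-1)+2$.
\end{proof}

We fix $k_1,k_2$ as in (c). By (a), $S\ge q(N)$, and $W$ equals $S-1$ or $S$. We
call $N$ {\it exceptional} if $W=S$, that is, if $N-2=\lfloor j^2/8\rfloor$ for
some integer $j$.

We will often use the following fact: {\it if $|A|\le N+1$ and $P(A)<L$, then $A$
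contains no full line, and no cluster of $A$ touches two opposite walls.} Suppose
that $A$ contains a full column. Then every row meets $A$, and some row is full
because $P(A)<L$. Every line with an empty site now carries a broken bond. So the
empty sites lie at the intersections of $i$ rows and $j$ columns with $i+j<L$.
This gives $|A|>3L^2/4$, which contradicts $L^2>8N$. A cluster touching opposite
walls would meet $L$ parallel lines, none of them full, and is excluded as well.

It follows that $P(A)\ge c(A)+r(A)\ge p(|A|)$ for such sets. Applying this to
each cluster and using Lemma \ref{arith}(b), we see that the {\it ground states}
are the diagrams of $N$ sites with $c+r=p(N)$. We denote by $\cG$ the set of
ground states at the bottom left corner, and by $\cG'$ the set of those at the
other three corners.

\section{The Kawasaki Dynamics}

A {\it jump} $\eta\to\eta'$ moves one particle to a neighboring empty site. It
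occurs at the Metropolis rate
\[
e^{-\beta\max(0,H(\eta')-H(\eta))}.
\]
We work in continuous time. The discrete time chain of \cite{FMM} has the same
sequence of jumps, and its mean hitting times are ours multiplied by the number
of bonds, $2L(L-1)$.

A {\it path} is a sequence of configurations related by jumps. The {\it height}
of a path, or of a single jump, is the largest perimeter that occurs in it. Let
$|\xi|=N-1$ and suppose that $V\setminus\xi$ is connected. By moving only the
additional particle, we can go from $\xi+u$ to $\xi+v$ along a path of height at
most $P(\xi)+4$. We call this a {\it transfer} with {\it background} $\xi$.

The next lemma gives the cost of a jump between columns of different sizes. Let
$A$ avoid the top wall. Let $h_x$ be the number of its sites in column $x$, which
we call the {\it size} of the column, and put
\[
b(A)=\max_xh_x,\qquad E(A)=c(A)+\sum_{x=1}^{L-1}|h_{x+1}-h_x| .
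\]
Then $E(A)\ge c(A)+b(A)$ if $A$ avoids the right wall, and $E(A)\ge c(A)+2b(A)$
if it avoids both vertical walls.

\begin{lemma}\label{col}
We have $P(A)\ge E(A)$. If a particle of $A$ can jump horizontally into a column
whose size is at least that of its own column, then $P(A)\ge E(A)+3$.
\end{lemma}

\begin{proof}
View the columns of $A$ as subsets of $\{1,\dots,L-1\}$. A nonempty column
carries at least one broken bond, and exactly one only if it is an initial
interval. Between adjacent columns $I$ and $J$ with $|I|\le|J|$ there are
$|J|-|I|+2|I\setminus J|$ broken bonds. This proves the first bound. If a
particle can jump from $I$ to $J$, then $I\setminus J\ne\emptyset$, which adds
$2$. In that case $I$ and $J$ are nonempty and are not both initial intervals,
which adds $1$ more.
\end{proof}

Consider a horizontal jump from column $x$ to column $x'$. If $h_{x'}\ge h_x$,
the lemma applies before the jump. If $h_{x'}\le h_x-2$, it applies after the
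jump, to the reverse move. In the remaining case the jump exchanges two column
sizes that differ by one.

\section{Corner to Corner Matter Transport}

We first explain where the two barriers come from and construct paths that attain
them. We then show that a low path must cross the box in one of two ways. Finally
we show that each of the two crossings leads into a trap unless the path rises
high enough.

\subsection{Heuristics}

This subsection is not used in the proofs. During evaporation, $N-1$ particles
are shared between two corners while one is in transit. By Lemma \ref{arith}(c)
the worst sharing has perimeter $S$. The travelling particle adds $4$, which
gives $S+4$. During sliding, $N-1$ particles form a droplet of perimeter $W$ on a
wall while one particle is carried from the rear to the front. This suggests
$W+4$. Two droplets suffer two roundings to integer side lengths, whereas a single
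droplet suffers only one, and for this reason $S$ is usually $W+1$.

The count leaves two questions open. A particle that travels along a wall adds
only $3$, so evaporation might cost $S+3$ and sliding might cost $W+3$. In the
other direction, a sliding droplet usually has incomplete columns at both ends,
and transfers between them reach height $W+5$. Each of these corrections is as
large as the difference that we want to detect.

\subsection{Two Explicit Paths}

\begin{lemma}\label{paths}
\begin{itemize}
\item[(a)] Any two elements of $\cG$ are joined by a path of height at most
$p(N)+5$.
\item[(b)] There is a path from $\cG$ to $\cG'$ of height at most $S+4$ along
which some corner is always covered by a $3\times3$ square of particles.
\item[(c)] There is a path from $\cG$ to $\cG'$ of height at most $W+4$ and length
at most $C(N)L$, in which the droplet slides along the bottom wall.
\end{itemize}
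\end{lemma}

\begin{proof}
(a) Let $Y\ne Y'$ be diagrams of $N$ sites contained in the same $c\times r$
rectangle at the bottom left corner, with $c,r<L$. Transfer a maximal site of
$Y\setminus Y'$ to a minimal site of $Y'\setminus Y$, for the coordinatewise
order, and repeat. All backgrounds are diagrams in the rectangle, so
\begin{equation}\label{rect}
Y\text{ and }Y'\text{ are joined by a path of height at most }c+r+4 .
\end{equation}
The integers $c$ with $c(p(N)-c)\ge N$ form an interval. The rectangles
$c\times(p(N)-c)$ given by two consecutive values fit in one rectangle whose sides
add up to $p(N)+1$. This proves (a).

(b) Fill the rectangles $1\times1$, $2\times1$, $2\times2$, $3\times2,\dots$ in
turn. This gives nested diagrams $Y_n$ with $n$ sites and perimeter $p(n)$. Empty
$Y_N$ by transfers, in reverse order, while building its mirror image at the
bottom right corner. The backgrounds have perimeter $p(n)+p(N-1-n)\le S$. One of
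the two diagrams always has at least $12$ sites, and so contains the $3\times3$
square.

(c) Let $b=\lfloor(W+2)/4\rfloor$ and $a=W-2b$. Then $(a-1)b<N-1\le ab$, so
\[
N=(a-1)b+t,\qquad 2\le t\le b+1 .
\]
For $0\le i,j\le b$ with $i+j=t$, let $T(i,j)$ consist of $a+1$ consecutive
columns standing on the bottom wall, of sizes $i,b,\dots,b,j$. We label these
columns $0,\dots,a$. We compute perimeters as if the vertical walls were far
away, since contact with them can only lower the perimeter.

To {\it shift} a segment of particles along its line, we move them one at a time,
starting with the leading one. The line then never contains more than two
intervals. For $i\ge2$ and $j\ge1$ we go from $T(i,j)$ to $T(i-1,j+1)$ as follows.
\begin{enumerate}
\item Shift column $a$ upwards until its top is in row $b-1$.
\item Shift all of row $b$ one step to the right.
\item Shift column $a$ down to the wall. If $i=b$, stop here.
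\item Shift all of row $b$ one step to the left.
\item Shift column $0$ upwards until its top is in row $b$.
\item Shift all of row $b$ one step to the right.
\item Shift column $0$ down to the wall.
\end{enumerate}
Compare the perimeter with $a+1+2b=W+1$, which counts one broken bond per column
and two per row. While a column is being shifted, it carries at most four broken
bonds and the other columns carry one. The adjacent column has size $b$, so all
rows are intervals. While row $b$ is being shifted, it carries at most four broken
bonds and the other rows carry two. All columns are then intervals, and at most
one of them is off the wall. In both cases the perimeter is at most $W+4$.

Repeating these steps takes us from $T(t-1,1)$ to $T(1,t-1)$. We now reach the
translate of $T(t-1,1)$ by one step to the right. If $t=b+1$, transfer the
particle of column $0$ to column $a+1$. If $t\le b$, transfer it to column $a$,
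which gives $T(0,t)$. Then transfer $b-t$ particles from the top of column $1$ to
the top of column $a$, which gives a translate of $T(t,0)$. Finally transfer one
particle from column $1$ to column $a+1$. Each background has perimeter at most
$a+2b=W$, and each transfer can be made within distance two of the rectangle
enclosing the droplet.

This periodic motion passes through the translates of a diagram $Y^*$, equal to
$T(b,1)$ or $T(0,t)$, and through those of its mirror image. It therefore carries
$Y^*$ from the bottom left corner to its mirror image at the bottom right corner
in at most $C(N)L$ jumps.

It remains to join $Y^*$ to $\cG$. We have $a\ge W/2-1$, $2b\ge(W-1)/2$ and
$W/2\ge\sqrt N+1$. Hence $\lceil p(N)/2\rceil\le a$ and
$\lfloor p(N)/2\rfloor\le2b-1$. The rectangle $(a+1)\times(2b-1)$ thus contains
both $Y^*$ and a ground state. Its sides add up to $W$, and (\ref{rect}) applies.
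\end{proof}

\subsection{Crossing a Vertical Line}

Call $\ell$ {\it admissible} if both $\ell$ and $L-\ell$ are at least
$\lceil S/2\rceil+2$. By (\ref{hyp}), $\lfloor L/2\rfloor$ is admissible. Fix an
admissible $\ell$, and cut $V$ between columns $\ell$ and $\ell+1$ into a left and
a right {\it part}. A {\it critical jump at $\ell$} is a jump
\[
\xi+u\to\xi+v,\qquad u=(\ell,y),\quad v=(\ell+1,y),
\]
where $\xi$ has $k_1$ particles in the left part and $k_2$ in the right part.

The width $c$ of a ground state satisfies $c+N/c<2\sqrt N+1$. This implies
$c<\sqrt{2N}+2\le\lceil S/2\rceil+2$, so every ground state lies in one part.
Hence {\it every path from a ground state on the left to a ground state on the
right contains a critical jump at $\ell$.}

We call $\eta$ a {\it wall droplet} if it differs in at most two sites from a
connected set $D$ that touches exactly one wall. It is a wall droplet {\it at
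$\ell$} if $D$ meets both columns $\ell$ and $\ell+1$.

\begin{lemma}\label{gate}
Consider a critical jump of height $M\le S+3$, and let $\eta=\xi+u$. Up to
exchanging top and bottom, one of the following holds.
\begin{itemize}
\item[(A)] The set $\xi$ consists of two diagrams, at a left and at a right corner
of $V$, with perimeters $p(k_1)$ and $p(k_2)$. The particle $u$ is isolated and
lies on a wall.
\item[(B)] The configuration $\eta$ is a wall droplet at $\ell$, with $D$ on the
bottom wall and $|D|\le N+1$. At most one particle lies outside $D$, either at a
corner of $V$ or at $(\ell,L)$.
\end{itemize}
If (B) holds and $M\le W+3$, then $D\subset[5,L-4]\times[1,L-3]$.
\end{lemma}

\begin{proof}
The configurations $\xi+u$ and $\xi+v$ contain no full column. A subset of the
left part with at least $k_1$ sites and no full column has at least $p(k_1)$
broken bonds inside that part. Indeed, it has at least $\ell\ge p(k_1)+2$ if it
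meets every column of the part, and at least $c+r$ otherwise. The same holds on
the right with $k_2$. In particular $P(\xi)\ge S$.

\smallskip
{\it Case 1: one of $u,v$ has no neighbor in $\xi$.} Then $M\ge P(\xi)+\deg u$. So
$M=S+3$, $P(\xi)=S$, the site $u$ is on a wall, and no broken bond of $\xi$
crosses the cut. By Lemma \ref{arith}(b) and the count by rows and columns, each
half of $\xi$ is a diagram with $c+r=p(k_i)$, placed at a corner of its own part.
If neither touches the cut, we have (A). If one does, so does the other, along the
same rows. Then (B) holds with $D=\xi$, and $u$ lies on the opposite wall.

\smallskip
{\it Case 2: both $u$ and $v$ have a neighbor in $\xi$.} Put $\zeta=\xi+u+v$.
Since $v$ has at least two neighbors in $\xi+u$, we have $P(\zeta)\le S+3$.

We claim that each part has a column that misses $\zeta$. Suppose that all $\ell$
columns on the left meet $\zeta$. Counting the bond $uv$, we get
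$P(\xi+u)\ge\ell+1+p(k_2)\ge S+3$. Equality forces $\ell=p(k_1)+2\le k_1$, and
leaves no horizontal broken bond inside the left part. The left columns of $\xi+u$
are then identical, and each has at least two particles. So $\xi+v$ has at least
$\ell$ vertical broken bonds and one horizontal broken bond inside the left part.
This gives $P(\xi+v)\ge\ell+2+p(k_2)>S+3$, a contradiction. The right part is
treated in the same way.

Let $D$ be the cluster of $\zeta$ containing $u$ and $v$. By the claim, it touches
neither vertical wall. Let $D'=D\setminus\{u,v\}$ and $r=r(D')$. Let $d_i\ge1$ and
$c_i$ be the numbers of sites and columns of $D'$ in the two parts. One of $D'+u$
and $D'+v$ has at least $2r+2$ horizontal broken bonds: either row $y$ misses
$D'$, or it contains at least two intervals in one of these sets. Therefore
\begin{equation}\label{count}
S+3\ \ge\ M\ \ge\ 2+(c_1+r)+(c_2+r)+\sum_CP(C),
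\end{equation}
where $C$ runs over the other clusters of $\zeta$. If $D$ touches no wall, we can
add $c_1+c_2\ge2$ to the right hand side.

We have $c_i+r\ge p(d_i)$. By the claim, a cluster $C$ with $n_1$ and $n_2$ sites
in the two parts has $P(C)\ge p(n_1)+p(n_2)$. So the right hand side of
(\ref{count}) is at least $S+2$, and there is at most one unit to spare. Hence $D$
touches a wall, and
\begin{equation}\label{width}
c_i+r\le p(k_i)+1,\qquad i=1,2 .
\end{equation}
Suppose that there are other clusters. By Lemma \ref{arith}(b) there is just one,
it lies in one part, say the left, and $\{d_1,|C|\}=\{1,k_1-1\}$. This uses the
spare unit, so all the other bounds are equalities. If $d_1=1$, then $r=1$ and
$c_2+r=k_2+1>p(k_2)$, which is impossible. Thus $|C|=1$ and $P(C)=2$, so $C$ is a
corner of $V$. This proves (B).

\smallskip
{\it The position of $D$.} Assume (B) and $M\le W+3$. In Case 1 put $D'=D$. In
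both cases (\ref{width}) holds, and so does $c_1+c_2+2r+2e\le W+1$, where
$e=N-1-|D'|\in\{0,1\}$. If $r\le2$, the left hand side is at least
$\frac12(N-1)+4$, contrary to Lemma \ref{arith}(d). So $r\ge3$, and (\ref{width})
gives $c_1\le\ell-4$ and $c_2\le L-\ell-4$. Also $D$ has at most $r+1\le L-3$
rows.

It remains to check that $D$ and $D'$ meet the same columns in Case 2. Suppose
that $D'$ misses column $\ell$. Then $D'+u$ is a union of two non-adjacent sets.
Each has at least $9$ sites, together they have at least $N-1$, and they touch no
wall other than the bottom one. Hence
\[
M\ge\sqrt{72}+\sqrt{8(N-10)}>\sqrt{8(N-1)}+4>W+3,
\]
a contradiction. For column $\ell+1$ use $D'+v$.
\end{proof}

\subsection{The Trap with Two Corner Droplets}

In case (A) the travelling particle uses the cheap route along the wall. We now
show that, within the same height, it cannot be absorbed by either droplet. It can
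only stick to one of them as a protrusion.

We first consider one corner. In the next lemma all sets avoid the top and right
walls, and ``the walls'' are the other two. Put
\[
s(Z)=c(Z)+r(Z),\qquad X(Z)=P(Z)-s(Z),\qquad\kappa(Z)=|Z|-s(Z).
\]
Then $X(Z)\ge0$, with equality exactly for diagrams. Call $Z$ {\it regular} if it
has one of two forms:
\begin{itemize}
\item a connected set that touches both walls;
\item a diagram together with a second cluster, which is a segment of one or more
sites contained in a wall.
\end{itemize}
In the second case $X(Z)=2$, and $Z$ has the same $\kappa$ as its diagram.

\begin{lemma}\label{reg}
Let $Z$ be regular with $\kappa(Z)\ge0$, and let $Z'$ be obtained from $Z$ by a
jump. If $P(Z)$ and $P(Z')$ are at most $s(Z)+2$, then $Z'$ is regular and
$s(Z')=s(Z)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the jump $u\to v$ is horizontal. Write $s=s(Z)$,
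$c=c(Z)$ and $r=r(Z)$.

\smallskip
{\it Step 1: $s(Z')=s$, and $Z'$ touches both walls.} Suppose that $Z$ is
connected. Any two consecutive columns among $1,\dots,c$ are joined by a bond with
both ends in $Z$, and $uv$ is not such a bond. So if $v$ lies in one of these
columns, $u$ is not alone in its column, and the occupied lines do not change. If
$v$ lies in column $c+1$, it is isolated in $Z'$. Since $u$ has a neighbor in $Z$,
we have $s(Z-u)\ge s-1$, and
\[
s+2\ge P(Z')=P(Z-u)+\deg v\ge s(Z-u)+3\ge s+2 .
\]
Thus $Z-u$ is a diagram, $v$ is on the bottom wall, and $s(Z')=s(Z-u)+1=s$.

Suppose instead that $Z$ is a diagram with a segment. Since $\kappa\ge0$, the
diagram has at least two rows and two columns, so $Z'$ still touches both walls.
Column $1$ meets every occupied row, so $b(Z)=r$. If the jump lowered the number
of occupied columns, Lemma \ref{col} would give $P(Z)\ge s+3$. If it raised that
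number, the same lemma would give $P(Z')\ge(c+1)+(r-1)+3=s+3$. Both are excluded.

\smallskip
{\it Step 2: the clusters of $Z'$.} We now know that $X(Z')\le2$ and
$\kappa(Z')\ge0$. If $Z'$ is connected we are done, so assume that it is not. The
quantity $X(Z')$ is the sum of $X(C)$ over the clusters $C$, plus $m-1$ for each
line that meets $m\ge2$ clusters. A cluster that avoids the left wall has
$X(C)\ge r(C)$. One that avoids the bottom wall has $X(C)\ge c(C)$, and one that
avoids both has $X(C)\ge s(C)$.

If no cluster touched both walls, $Z'$ would consist of two segments with no
common line, and $\kappa(Z')$ would be $-2$. So some cluster $C_0$ touches both. A
second such cluster would share two lines with $C_0$, and one of the two would not
be a diagram. This would give $X(Z')\ge3$.

A cluster that touches exactly one wall shares that wall with $C_0$. It therefore
contributes at least $2$, with equality only if it is a segment contained in the
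wall. A cluster that touches no wall also contributes at least $2$, with equality
only if it is a single site sharing no line with $C_0$. Hence $C_0$ is a diagram,
and there is exactly one other cluster. Either $Z'$ is regular, or $Z'=C_0+z$ with
$z$ alone in its row and in its column.

\smallskip
{\it Step 3: the last case does not occur.} If $z=v$, then $s(Z')=s$ implies that
$u$ was alone in its row and in its column in $Z$. A regular set has no such site.
If $z\ne v$, then $z$ is a site of $Z$ off the walls, so it belongs to the cluster
of $Z$ that touches both walls. It is alone in its row in $Z$ as well. Its only
possible neighbor in $Z$ is therefore $u$, and its column in $Z$ is $\{z,u\}$. The
diagram $C_0$ lies strictly to the left of this column. So $v$ is the left
neighbor of $u$, and there are no particles further right. Then $\{z,u\}$ is a
cluster of $Z$ that avoids the left wall, a contradiction.
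\end{proof}

\begin{lemma}\label{trapA}
No path of height at most $S+3$ joins a configuration of type (A) to a ground
state.
\end{lemma}

\begin{proof}
Let $B_1,B_2$ be the squares of sides $p(k_1)+1$ and $p(k_2)+1$ at the two
occupied corners. They avoid columns $\ell$ and $\ell+1$. In each of them we use
the notions above relative to its own corner. We show that the following
properties, which hold initially, persist along any path of height at most $S+3$.
\begin{itemize}
\item[(i)] For $i=1,2$ the set $Z_i=\eta\cap B_i$ is regular, and
$\kappa(Z_i)=k_i-p(k_i)$.
\item[(ii)] At most one particle $w$ lies outside $B_1\cup B_2$, and it is
isolated.
\end{itemize}
They imply
\begin{equation}\label{excess}
P(\eta)=S+1+X(Z_1)+X(Z_2)+(\deg w-1),
\end{equation}
where the last term is absent if there is no $w$. So $P(\eta)>p(N)$, and the lemma
follows.

Suppose that there is no $w$, and that a particle of $Z_i$ jumps. The new set is
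not adjacent to the other square, and by (\ref{excess}) Lemma \ref{reg} applies.
If the particle stays in $B_i$, we are done. If it leaves $B_i$, it becomes
isolated, so it is the segment of the new regular set. What remains is a diagram
with the same $\kappa$.

Suppose that $w$ is present. Then $X(Z_i)\le1$, so both sets $Z_i$ are connected.
From $s(Z_i)\ge p(|Z_i|)$ we get $|Z_i|-p(|Z_i|)\ge k_i-p(k_i)$, and Lemma
\ref{arith}(a) gives $|Z_i|\ge k_i-1$. Since $|Z_1|+|Z_2|=k_1+k_2$, we also have
$|Z_i|\le k_i+1$, that is, $s(Z_i)\le p(k_i)+1$. As $Z_i$ has at least two rows
and two columns, it lies in the corner square of side $p(k_i)-1$. So $w$ is at
distance at least $3$ from $Z_1\cup Z_2$, and it is still isolated after the next
jump.

A jump of a particle of $Z_i$ stays in $B_i$ and is covered by Lemma \ref{reg}. A
jump of $w$ outside the squares preserves (i) and (ii). If $w$ enters $B_i$, it
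does so at a site of degree at least $3$, and the new perimeter is still given by
(\ref{excess}). The site must then be on a wall, and $Z_i$ must be a diagram.
Their union is regular and has the same $\kappa$.
\end{proof}

\subsection{The Trap with One Wall Droplet}

Let $U$ be $V$ without its left, right and top walls. Every ground state has at
least two particles outside $U$. The next lemma shows that a wall droplet cannot
advance at height $W+3$, even though a single particle may run around the box from
its rear to its front.

\begin{lemma}\label{trapB}
Let $R=[x_1,x_2]\times[1,y_1]\subset[5,L-4]\times[1,L-3]$. Suppose that all
particles of $\eta$ lie in $R$, except possibly one that lies outside $U$. Along
any path of height at most $W+3$ starting from $\eta$, there is never more than
one particle outside $U$. If $N$ is not exceptional, there is never more than one
particle at distance greater than $2$ from $R$.
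\end{lemma}

\begin{proof}
The conclusions hold up to the first time at which some particle $w$ is neither in
$R$ nor at a corner of $V$. At that time $w$ is isolated. There is no particle at
a corner, since otherwise the perimeter would be at least $q(N-2)+5>W+3$. So the
configuration is $\xi+w$ with $\xi\subset R$. Writing $b=b(\xi)$, we have
\[
W\le c(\xi)+2b\le E(\xi)\le P(\xi)\le W+3-\deg w\le W .
\]
Thus $w$ is on a wall, the columns of $\xi$ are intervals standing on the bottom
wall, and their sizes form a unimodal sequence. Lemma \ref{arith}(d) gives $b\ge3$
and $c(\xi)\ge3$.

Since $q(N-3)\ge W-1$, removing one or two particles from $\xi$ cannot lower
$c+2b$ by two. So the size $b$ occurs at least twice, and the size $1$ occurs at
most once. If $N$ is not exceptional, then $q(N-2)=W$ and the size $1$ does not
occur.

Call a column {\it thick} if its size is at least $2$, and {\it tall} if its size
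is at least $3$. Let $z$ be the number of columns that are not thick, empty ones
included, to the left of the first tall column. Define $z'$ in the same way on the
right of the last tall column. For $\xi$ we have $z\ge x_1-1\ge4$ and
$z'\ge L-x_2\ge4$. Let $A$ denote the set of particles in $U$. We show that the
following properties, which hold for $\xi+w$, persist.
\begin{itemize}
\item[(i)] At most one particle lies outside $U$, and it is isolated.
\item[(ii)] The thick columns of $A$ have the same sizes as those of $\xi$, up to
order.
\item[(iii)] The numbers $z$ and $z'$ are the same for $A$ as for $\xi$.
\end{itemize}

{\it Consequences of (i)--(iii).} At most two particles lie outside the thick
columns of $A$, and only one does if $N$ is not exceptional. Write $c=c(A)$. Then
$c+2b=W+1$ if all particles are in $U$, and $c+2b=W$ otherwise. Hence
\begin{equation}\label{budget}
P(A)\le c+2b+2,\qquad\text{and}\quad P(A)\le c+2b+1
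\ \text{ if a particle is outside }U .
\end{equation}

First, $A$ lies in rows $1,\dots,b$. If $r(A)>b$, then by (\ref{budget}) every
column is an initial interval, which gives $r(A)=b$ after all. So each column of
size $b$ consists of all the occupied rows. If row $1$ were empty, each of the
$c\ge3$ columns would carry an additional broken bond. If the occupied rows had a
gap, two columns would carry two additional broken bonds each. Both contradict
(\ref{budget}).

Second, no empty column lies between two thick ones, since that would give
$E(A)\ge c+2b+4$. So at least $z-2$ empty columns precede the first thick column,
and at least $z'-2$ follow the last one. The thick columns therefore lie in
$[x_1-2,x_2+2]\subset[3,L-2]$. This shows that (i)--(iii) imply both conclusions
of the lemma.

Third, suppose that a particle is outside $U$. The number $E(A)-c-2b$ is even, so
it vanishes, and the column sizes are unimodal. The thick columns are then exactly
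$z+1,\dots,L-z'$, and at most one more column is occupied, next to them. Thus
\begin{equation}\label{inside}
A\subset[4,L-3]\times[1,L-3].
\end{equation}

{\it Jumps within $U$.} By (\ref{inside}), a particle outside $U$ remains
isolated. So the new set $A'$ also satisfies $P(A')\le c+2b+2$. A vertical jump
changes no column size. Consider a horizontal jump from $x$ to $x'$. If
$h_{x'}\ge h_x$, Lemma \ref{col} contradicts (\ref{budget}). If $h_{x'}\le h_x-2$,
then $c(A')\ge c$, and $b(A')=b$ because the size $b$ occurs twice. Lemma
\ref{col} then gives $P(A')\ge c+2b+3$, again a contradiction. So the jump
exchanges two adjacent sizes that differ by one. This preserves (ii). It also
preserves (iii), because a tall column is exchanged only with a thick one.

{\it Other jumps.} A particle can leave $U$ only from column $2$ or column $L-1$.
It is alone in that column, and by (\ref{inside}) no other particle is outside
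$U$. So it becomes isolated, and (i)--(iii) persist. If the particle outside $U$
jumps, it remains isolated by (\ref{inside}). Since $P(A)\ge W$, it must remain on
a wall. It can therefore enter $U$ only at $(2,1)$ or $(L-1,1)$, where it forms a
column of size $1$. Again (i)--(iii) persist.
\end{proof}

\section{Results and Discussion}\label{results}

We begin with the barriers. Since $H=2P$ and the ground states have perimeter
$p(N)$, the heights $W+4$ and $S+4$ correspond to the energies $\Gamma$ and
$\Gamma_{\rm ev}$ of (\ref{gammas}).

\begin{theorem}\label{T1}
Let $N\ge25$ and $L\ge\lceil\sqrt{8(N-2)}\,\rceil+6$.
\begin{itemize}
\item[(a)] The least height of a path from $\cG$ to $\cG'$ is $W+4$. It is
attained by sliding.
\item[(b)] Consider a path of height at most $S+3$ from $\cG$ to a ground state at
a right corner. For every admissible $\ell$ it contains a critical jump at $\ell$,
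and every such jump starts from a wall droplet at $\ell$. For paths to the top
left corner the same holds with rows and columns exchanged.
\item[(c)] The least height of a path from $\cG$ to $\cG'$ that visits no wall
droplet is $S+4$. It is attained by evaporation.
\end{itemize}
\end{theorem}

\begin{proof}
After a reflection in the diagonal, we may assume that a given path from $\cG$ to
$\cG'$ ends at a right corner. It then contains a critical jump at every
admissible $\ell$. If its height is at most $S+3$, Lemma \ref{gate} applies to
each of these jumps, and Lemma \ref{trapA} excludes case (A). This proves (b) and
the lower bound in (c).

Every configuration on the path of Lemma \ref{paths}(b) has at least three
particles on each of two walls. None of them is a wall droplet, and (c) follows.

Suppose that the height is at most $W+3$. Since $W\le S$, a critical jump is again
of type (B), and $D\subset[5,L-4]\times[1,L-3]$. By Lemma \ref{trapB} the rest of
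the path never reaches a ground state, a contradiction. Together with Lemma
\ref{paths}(c), this proves (a).
\end{proof}

We now turn to the dynamics. Let $\tau$ be the hitting time of $\cG'$.

\begin{theorem}\label{T2}
Fix $N$ and $L$ as in Theorem \ref{T1}. Start the dynamics from $\eta\in\cG$, and
let $\beta\to\infty$.
\begin{itemize}
\item[(a)] There is a constant $K=K(N,L)\in(0,\infty)$, independent of $\eta$,
such that
\[
\bE_\eta\,\tau=(K+o(1))\,e^{\beta\Gamma}.
\]
\item[(b)] If $N$ is not exceptional, then with probability $1-O(e^{-2\beta})$ the
trajectory up to time $\tau$ has height $S+3$. It then slides, in the sense of
Theorem \ref{T1}(b).
\item[(c)] If $N$ is not exceptional, then $C_1L\le K\le C_2L$, where $C_1,C_2>0$
depend only on $N$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) View the configurations as an electrical network, in which a jump of height
$M$ has conductance $e^{-2\beta M}$. Let $\cC_\beta$ be the effective conductance
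between $\eta$ and $\cG'$. Let $\varphi(\zeta)$ be the probability of hitting
$\eta$ before $\cG'$ when starting from $\zeta$. By the Green function formula for
reversible chains \cite{BH,LP}, the expected time spent at $\zeta$ before $\tau$
is
\begin{equation}\label{green}
e^{-2\beta P(\zeta)}\,\varphi(\zeta)/\cC_\beta .
\end{equation}

Form a reduced network by contracting the jumps of height less than $W+4$,
deleting those of greater height, and giving conductance $1$ to the others. Let
$\cC$ be its effective conductance between $\eta$ and $\cG'$. By Theorem
\ref{T1}(a), $0<\cC<\infty$. By Lemmas \ref{paths}(a) and \ref{arith}(d), the set
$\cG$ is contracted to a point, so $\cC$ does not depend on $\eta$. The state
space is finite, so the Dirichlet principle gives
$e^{2\beta(W+4)}\cC_\beta\to\cC$; compare \cite{BL0}.

The Dirichlet energy of $\varphi$ is $\cC_\beta$. For $\zeta\in\cG$, the
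Cauchy--Schwarz inequality along the path of Lemma \ref{paths}(a) gives
\[
(1-\varphi(\zeta))^2=O\bigl(e^{2\beta(p(N)+5)}\cC_\beta\bigr)=o(1).
\]
Moreover $\varphi$ vanishes on $\cG'$, and all configurations outside
$\cG\cup\cG'$ have perimeter greater than $p(N)$. Summing (\ref{green}) over
$\zeta$ proves (a), with $K=|\cG|/\cC$.

\smallskip
(b) By (\ref{green}), a given jump of height $M$ is made on average at most
$e^{-2\beta M}/\cC_\beta$ times before $\tau$. So the probability of making any
jump of height at least $W+5$ is $O(e^{-2\beta})$. When $N$ is not exceptional,
$W+4=S+3$.

\smallskip
(c) The number $|\cG|$ depends only on $N$. The path of Lemma \ref{paths}(c) gives
$1/\cC\le C(N)L$, which is the upper bound. For the lower bound we may assume that
$L$ is large compared with $N$.

Let $\ell$ run over the multiples of $100N$ in $[100N,L-100N]$. Say that a site is
{\it near $\ell$} if it is within distance $10N$ of one of $(\ell,1)$,
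$(\ell,L)$, $(1,\ell)$, $(L,\ell)$. Let $\Pi_\ell$ be the set of jumps of height
$W+4$ such that, at one of their two ends, every particle is near $\ell$ or at a
corner of $V$. These sets are disjoint, and their sizes are bounded in terms of
$N$. We claim that every path of height $W+4$ from $\cG$ to $\cG'$ uses a jump of
$\Pi_\ell$. The Nash-Williams inequality for disjoint cutsets \cite{LP} then gives
$1/\cC\ge\sum_\ell1/|\Pi_\ell|$, which is at least of order $L$.

Suppose that such a path avoids $\Pi_\ell$. By symmetry we may assume that it
contains a critical jump at $\ell$ of type (B), with $D$ on the bottom wall. This
jump has height at most $W+3$, since otherwise it would belong to $\Pi_\ell$.
Apply Lemma \ref{trapB}, with $R$ the smallest rectangle containing $D$. The path
must later make a jump of height $W+4$. The first such jump starts from $\xi+w$,
where $\xi$ is within distance $2$ of $R$. Since this jump is not in $\Pi_\ell$,
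the particle $w$ is neither near $\ell$ nor at a corner. Hence $P(\xi)=W$ and $w$
is on a wall.

As in the proof of Lemma \ref{trapB}, every occupied line of $\xi$ is an interval
of length at least two, and the columns stand on the wall. A jump of a particle of
$\xi$ splits one line and empties none, so it raises the perimeter by at least
$2$. Therefore $\xi$ cannot move while $w$ is neither near $\ell$ nor at a corner.

It follows that $w$ steps off the wall and moves alone until it returns to a wall.
All these jumps have height $W+4$, so $w$ does not come near $\ell$ in the
meantime. Replace this excursion by a walk of $w$ along the boundary of $V$ that
avoids $\xi$. The new piece has height at most $W+3$. Repeating the replacement,
we obtain a path of height at most $W+3$ from the critical jump to a ground state.
This contradicts Lemma \ref{trapB} and proves the claim.
\end{proof}

Let us compare these results with the simulations of \cite{FMM}, which used $25$
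to $36$ particles and $20\le L\le30$. Neither $25$ nor $36$ is exceptional, and we
find the following values.
\begin{center}
\begin{tabular}{c|ccc|cc|c}
$N$&$p(N)$&$W$&$S$&$\Gamma$&$\Gamma_{\rm ev}$&valid for\\ \hline
25&10&14&15&16&18&$L\ge20$\\
36&12&17&18&18&20&$L\ge23$
\end{tabular}
\end{center}
For $N=25$, the value $18$ proposed in \cite{FMM} is exactly the barrier for
evaporation. The true barrier is $16$. It is attained by a $6\times4$ rectangle
which, with one additional particle, slides along the wall with at most $18$
broken bonds.

The algorithm actually simulated in \cite{FMM} selects a broken bond uniformly at
each step. It has the same sequence of jumps as our dynamics, and its clock runs
faster by a factor between $1$ and $4N$. So Theorem \ref{T2}(b) and the exponent
$\Gamma$ apply to it as well. This does not conflict with the reported data. They
were taken at $\beta\le1.1$, where the factor $e^{-2\beta}$ that penalizes
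evaporation is still larger than $0.1$ and can be offset by prefactors. Our results
show that neither the observed mechanism nor the fitted slope $17.8$ persists as
the temperature is lowered.

The exceptional values are $N=26,30,34,38,42,47,\dots$, and only $O(\sqrt n)$ of
them lie below $n$. They are much rarer among square droplets $N=B^2$. The
equation $B^2-2=\lfloor j^2/8\rfloor$ requires $8B^2-j^2\in\{12,15,16\}$. If $3$
divides $8B^2-j^2$, then it divides both $B$ and $j$, so $12$ and $15$ are
impossible. Writing $j=4m$, we are left with the Pell equation $B^2-2m^2=2$. A
square droplet of side $B\ge5$ therefore slides, at low enough temperature, for
every $B$ outside the sequence $10,58,338,\dots$

\section{Conclusions}

We have determined the exact energy barrier for the corner to corner motion of a
droplet of $N\ge25$ particles under the Kawasaki dynamics with free boundary
conditions. Sliding along a wall is always optimal. Unless
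$N=\lfloor j^2/8\rfloor+2$, every route that avoids sliding needs at least one
more broken bond, and evaporation needs exactly one more. For these $N$ the droplet
slides with probability tending to one as $\beta\to\infty$, and the mean
transition time follows an Arrhenius law whose prefactor is of order $L$ in
continuous time.

For exceptional $N$ the two barriers coincide, and we have not computed the
relative weights of the two mechanisms. Our estimates also do not decide which
mechanism prevails when the temperature is fixed and the droplet is macroscopic.

\end{document}
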